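\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}[1]{\lfloor #1\rceil}

\title{Homogeneous polynomial progressions in graphs on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The canonical polynomial Van der Waerden theorem says that in a graph on $\Z$ with no induced three-vertex path, every polynomial pattern occurs as a clique or as an independent set. We determine which forbidden induced subgraphs lead to such a theorem. For arithmetic progressions, it is necessary and sufficient to forbid a cograph. For progressions given by rounded real polynomials, a finite family of forbidden graphs works exactly when it contains a cograph, an induced subgraph of a hypercube, and the complement of an induced subgraph of a hypercube. The same condition governs integer polynomials in sets containing all polynomial progressions, such as the primes.
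\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem finds a large \emph{homogeneous} set, that is, a clique or an independent set, in every large graph. Van der Waerden's theorem \cite{vdW} finds long monochromatic arithmetic progressions in every finite colouring of $\Z$. It is well known that the obvious common generalisation fails. Indeed, let $G_2$ be the graph on $\Z$ in which two integers are adjacent when the exponent of $2$ in their difference is even. Then no set $\{a,a+d,a+2d\}$ with $d\ne0$ is homogeneous.

For restricted classes of graphs there are positive results. Gunderson, Leader, Pr\"omel and R\"odl \cite{GLPR} found long independent arithmetic progressions in $K_r$-free graphs, and Conlon, Fox and Sudakov \cite{CFS} found them in sparse graphs. The canonical theorem of Erd\H os and Graham \cite{EG} is also of this kind. To see this, take a colouring with any number of colours and join two integers when they have the same colour. The graphs obtained are exactly those with no induced three-vertex path $P_3$, and their homogeneous sets are the monochromatic sets and the rainbow sets. In this language, Gir\~ao's canonical form of the polynomial Van der Waerden theorem of Bergelson and Leibman \cite{BL} reads as follows.

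\begin{theorem}[Gir\~ao \cite{Gi}]\label{thm:girao}
Let $p_1,\dots,p_k\in\Z[x]$ be distinct and vanish at $0$. Every graph on $\Z$ with no induced $P_3$ has a homogeneous set $\{a+p_1(d),\dots,a+p_k(d)\}$ with $a\in\Z$ and $d\in\N$.
\end{theorem}

A second proof was given by Fox, Wigderson and Zhao \cite{FWZ}. Our aim is to find the exact scope of these theorems.

For a family $\cH$ of finite non-empty graphs, a graph is \emph{$\cH$-free} if it has no induced subgraph isomorphic to a member of $\cH$. A \emph{cograph} is a graph built from single vertices by disjoint unions and complete joins. Every finite induced subgraph of $G_2$ is a cograph. Our first result shows that for arithmetic progressions there is no other obstruction.

\begin{theorem}\label{thm:linear}
Let $\cH$ be any family of finite graphs. Every $\cH$-free graph on $\Z$ contains arbitrarily long homogeneous arithmetic progressions if and only if $\cH$ contains a cograph.
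\end{theorem}

For polynomials two further obstructions appear. A \emph{pattern} is a tuple $P=(p_1,\dots,p_k)$ of $k\ge2$ distinct real polynomials vanishing at $0$. It is \emph{integral} if all the coefficients are integers. Write $\rd y=\lfloor y+1/2\rfloor$. A \emph{$P$-progression} is a set of $k$ distinct integers
\[
\{a+\rd{p_1(d)},\dots,a+\rd{p_k(d)}\},\qquad a\in\Z,\ d\in\N .
\]
A set of integers is \emph{polynomially rich} if it contains a $P$-progression for every integral pattern $P$. By a theorem of Tao and Ziegler \cite{TZ}, every set of primes of positive relative upper density is polynomially rich. Finally, we call a graph \emph{cubical} if it is an induced subgraph of some hypercube $Q_t$. The following is our main result.

\begin{theorem}\label{thm:main}
For a finite family $\cH$ of finite graphs, the following are equivalent.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
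\item $\cH$ contains a cograph, a cubical graph, and the complement of a cubical graph (not necessarily distinct).
\item For every pattern $P$, every $\cH$-free graph on $\Z$ contains a homogeneous $P$-progression.
\item For every pattern $P$, every $\delta>0$ and all sufficiently large $N$, every $\cH$-free graph on a set $A\subseteq\{1,\dots,N\}$ with $|A|\ge\delta N$ contains a homogeneous $P$-progression.
\item For every integral pattern $P$, every $\cH$-free graph on a polynomially rich set contains a homogeneous $P$-progression.
\end{enumerate}
\end{theorem}

For a single forbidden graph we get the complete list in the original setting of Theorem~\ref{thm:girao}.

\begin{corollary}\label{cor:single}
Every $H$-free graph on $\Z$ contains a homogeneous $P$-progression for every integral pattern $P$ if and only if $H$ is an induced subgraph of the four-cycle $C_4$ or of its complement.
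\end{corollary}

Theorem~\ref{thm:girao} is the case $H=P_3$. Theorem~\ref{thm:main} also applies, for instance, to every chordal graph and every line graph whose vertex set is $\Z$ or the set of primes. One case is not settled here: for families of several graphs, we do not prove that (i) is necessary if one asks only for integral patterns and only for graphs on all of $\Z$. Our construction would then need an integer polynomial whose values satisfy no short additive relations.

The use of a density theorem together with a mean value estimate follows \cite{FWZ}, which in turn follows \cite{EG}. Building cographs from complete and empty pairs of sets goes back to Erd\H os and Hajnal \cite{EH}. The main new step concerns graphs with no induced hypercube. We show that if such a graph has an edge inside every polynomial progression, then it has edges whose differences are long sums of polynomial values. These are spread out enough to make the graph dense at some scale.

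\section{Preliminary definitions and notation}\label{sec:prelim}

We write $[N]=\{1,\dots,N\}$. A subset $A$ of a finite set $X$ is \emph{$\delta$-dense} if $|A|\ge\delta|X|$.

To prove (iii) and (iv) together, we work with graphs whose vertices lie in $\Z[x]$. For integers $0\le u\le v$, let $\Z[x]_{u,v}$ be the additive group generated by $x^u,\dots,x^v$. A \emph{$(u,v;N)$-box} is a translate, by any element of $\Z[x]$, of
\[
\{n_ux^u+\dots+n_vx^v : n_u,\dots,n_v\in[N]\}.
\]
We call $N$ its \emph{side} and $[u,v]$ its \emph{range}. An interval of $N$ integers is a $(0,0;N)$-box.

Real polynomials are rounded coefficient by coefficient. A $P$-progression in $\Z[x]$ is a set of $k$ distinct elements $a+\rd{p_i(d)}$, where $a,d\in\Z[x]$ and $d$ is non-zero with non-negative coefficients. Setting $x=0$ shows that for subsets of $\Z$ this agrees with the earlier definition.

We use the multidimensional polynomial Szemer\'edi theorem in its finite form.

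\begin{theorem}[Bergelson and Leibman \cite{BL}]\label{thm:BL}
Let $f_1,\dots,f_k:\Z\to\Z^r$ be polynomial maps with integer coefficients which vanish at $0$, and let $\delta>0$. If $L$ is large enough, every $\delta$-dense subset of $[L]^r$ contains $z+f_1(n),\dots,z+f_k(n)$ for some $z\in\Z^r$ and $n\in\N$.
\end{theorem}

We also need a classical fact about simultaneous approximation. Here $\|\cdot\|$ is the distance to the nearest integer. For all $D,R\in\N$ and $\eta>0$ there is $L_0$ such that, for any reals $\xi_1,\dots,\xi_R$, some $\nu\in[L_0]$ satisfies
\begin{equation}\label{eq:rec}
\|\nu^r\xi_l\|\le\eta\qquad\text{for all }r\in[D]\text{ and }l\in[R].
\end{equation}
To see this, colour $z\in[L_0]^D$ by the positions of all $z_r\xi_l$ modulo $1$, to within $\eta$. Theorem~\ref{thm:BL} gives two points of the same colour differing by $(\nu,\nu^2,\dots,\nu^D)$.

In the next statement, $\beta$ denotes a multi-index of $b$ non-negative integers, and $|\beta|$ is the sum of its entries.

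\begin{theorem}[Parsell, Prendiville and Wooley \cite{PPW}]\label{thm:PPW}
Let $b,s\in\N$ and $K=\sum_{1\le|\beta|\le s}|\beta|$. For every sufficiently large integer $m$,
\[
\int\Big|\sum_{d\in[R]^b}\exp\Big(2\pi i\sum_{1\le|\beta|\le s}\gamma_\beta d^\beta\Big)\Big|^m\,d\gamma=O_{b,s,m}(R^{mb-K}),
\]
where each $\gamma_\beta$ ranges over $[0,1)$.
\end{theorem}

For even $m$ and $s\ge2$ this follows from \cite[Theorem 1.5]{PPW}. For odd $m$ one bounds one factor trivially, and the case $s=1$ follows from Parseval's identity.

The last preliminary turns many edges into a complete bipartite subgraph with dense parts.

\begin{lemma}\label{lem:pair}
Let $\eps>0$ and let $F_1,F_2\subseteq\Z[x]_{u,v}$ be finite and non-empty. Let $X,Y$ be boxes whose ranges contain $[u,v]$ and whose sides are large in terms of $\eps,F_1,F_2$. Let $G$ be a graph on a subset of $\Z[x]$, and suppose that $a$ and $a+h$ are adjacent vertices for at least $\eps|X||Y|$ pairs $(a,h)\in X\times Y$. Then there are disjoint vertex sets $S_1,S_2$, with all edges between them present, such that $S_1$ is $(\eps/4)$-dense in a translate of $F_1$ and $S_2$ is $\eps2^{-|F_1|-2}$-dense in a translate of $F_2$.
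\end{lemma}

\begin{proof}
For $f_1\in F_1$ and $f_2\in F_2$, the set $(X+f_1)\times(Y+f_2-f_1)$ misses at most $\frac\eps2|X||Y|$ elements of $X\times Y$. So for uniformly random $(a,h)\in X\times Y$, the points $a+f_1$ and $a+h+f_2$ are adjacent with probability at least $\eps/2$. Fix $(a,h)$ for which this happens for at least $\frac\eps2|F_1||F_2|$ pairs $(f_1,f_2)$. At least $\frac\eps4|F_2|$ points of $a+h+F_2$ then have at least $\frac\eps4|F_1|$ neighbours in $a+F_1$. A proportion at least $2^{-|F_1|}$ of them have the same neighbourhood $S_1$ there, and we let $S_2$ consist of these points. The two sets are disjoint because $G$ has no loops.
\end{proof}

\section{Proof of the theorem for arithmetic progressions}\label{sec:linear}

We first prove Theorem~\ref{thm:linear}. The same induction will be used for the main theorem.

\begin{proposition}\label{prop:linear}
Let $k\ge2$, let $H$ be a cograph and let $\delta>0$. If $N$ is large enough, every graph $G$ on a $\delta$-dense subset of an interval $X$ of $N$ integers contains an induced $H$ or a homogeneous $k$-term arithmetic progression.
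\end{proposition}

\begin{proof}
We use induction on the order of $H$, for all $\delta$ at once. A single vertex is trivial. Otherwise, after complementing both $G$ and $H$ if necessary, $H$ is the complete join of two smaller cographs $H_1$ and $H_2$. Suppose that $G$ has no homogeneous $k$-term progression.

By Szemer\'edi's theorem \cite{Sz} and the averaging argument of Varnavides \cite{Va}, the vertex set contains at least $cN^2$ progressions of length $k$, where $c=c(k,\delta)>0$. Each spans an edge, and each edge lies in at most $k^2$ of them. So the counting hypothesis of Lemma~\ref{lem:pair} holds with $Y=[N]$ and $\eps=c/k^2$.

Choose $N_1$ so that the proposition holds for $H_1$ at density $\eps/4$ in intervals of length $N_1$. Then choose $N_2$ so that it holds for $H_2$ at density $\eps2^{-N_1-2}$ in intervals of length $N_2$. For large $N$, Lemma~\ref{lem:pair} with $F_i=[N_i]$ gives sets $S_1,S_2$, and $G[S_i]$ contains an induced $H_i$. Together these copies induce $H$.
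\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Proposition~\ref{prop:linear} gives sufficiency. For necessity, take a finite set of at least two integers, and let $j$ be largest such that they are all congruent modulo $2^j$. They split into two classes modulo $2^{j+1}$, between which $G_2$ is complete or empty. By induction, every finite induced subgraph of $G_2$ is a cograph. So if $\cH$ contains no cograph, then $G_2$ is $\cH$-free, and it has no homogeneous three-term progression.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Until the end of Section~\ref{sec:suff}, fix $t\ge2$ and a pattern $P=(p_1,\dots,p_k)$, and write $p_i(x)=\sum_{r=1}^D\alpha_{i,r}x^r$. A graph with an edge in every $P$-progression can be very sparse, so the count of edges in Section~\ref{sec:linear} has to be replaced.

\subsection{Edges with long differences}

Let $\Lambda$ be the free abelian group with basis $e_{j,i,r}$, where $j\in\N$, $i\in[k]$ and $r\in[D]$. The \emph{support} of a subset of $\Lambda$ is the set of indices $j$ which occur in its elements. Put
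\[
\pi_{j,i}(n)=\sum_{r=1}^Dn^re_{j,i,r}.
\]
A \emph{model progression} is a set $\{z+\pi_{j,i}(n):i\in[k]\}$ with $z\in\Lambda$ and $j,n\in\N$. For $i\ne i'$, an \emph{$(i,i')$-sum} is an element
\begin{equation}\label{eq:sum}
\sum_{j\in J}\omega_j\big(\pi_{j,i}(n_j)-\pi_{j,i'}(n_j)\big),\qquad \omega_j\in\{-1,1\},\ n_j\in\N,
\end{equation}
and its \emph{length} is $|J|$. For $n\in\N$, let $\theta_n$ be the injective endomorphism of $\Lambda$ with $\theta_ne_{j,i,r}=n^re_{j,i,r}$. Since $\theta_n\pi_{j,i}(n')=\pi_{j,i}(nn')$, it takes model progressions to model progressions, and $(i,i')$-sums to $(i,i')$-sums with the same support.

We begin with a product argument of a standard type.

\begin{lemma}\label{lem:product}
Let $W_1,\dots,W_R\subseteq\Lambda$ be finite non-empty sets with pairwise disjoint supports, and let $c\in\N$. There is a finite set $U\subseteq\Lambda$, supported in the union of these supports, with the following property. For every graph on $U$ and every $c$-colouring of $U$, there is a monochromatic set
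\[
Z=z+\theta_{n_1}W_1+\dots+\theta_{n_R}W_R\subseteq U
\]
such that, for each $\rho$, the adjacency of two points of $Z$ which differ only in the $\rho$-th summand depends only on the two values of that summand.
\end{lemma}

\begin{proof}
We use induction on $R$, taking $U=\{0\}$ when $R=0$. Let $U'$ be the set for $W_1,\dots,W_{R-1}$ and $c2^{|W_R|^2}$ colours. Let $V$ be a large cube in the subgroup generated by those $e_{j,i,r}$ with $j$ in the support of $W_R$. Put $U=U'+V$.

Colour each $y\in V$ by the coloured graph induced on $U'+y$, regarded as a coloured graph on $U'$. The number of colours does not depend on $V$. For each $w$, the map $n\mapsto\theta_nw$ is polynomial and vanishes at $0$. So Theorem~\ref{thm:BL} gives a set $y_0+\theta_{n_R}W_R\subseteq V$ all of whose points give the same coloured graph $G'$ on $U'$.

Refine the colour of each $z'\in U'$ by also recording the graph on $z'+y_0+\theta_{n_R}W_R$, regarded as a graph on $W_R$. Apply the induction hypothesis to $G'$ with this colouring to get $Z'$, and let $Z=Z'+y_0+\theta_{n_R}W_R$. This set is monochromatic. The adjacency condition holds for $\rho<R$ because every layer is a copy of $G'[Z']$. It holds for $\rho=R$ because the refined colour is constant on $Z'$.
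\end{proof}

Call a graph on a subset of $\Lambda$ \emph{admissible} if it has no induced $Q_t$ and every model progression contained in its vertex set spans an edge. If a graph containing $z+\theta_nW$ is admissible, then so is its pull-back to $W$.

\begin{lemma}\label{lem:long}
For every $m$ there is a finite set $W\subseteq\Lambda$ such that every admissible graph on $W$ has an edge whose ends differ by an $(i,i')$-sum of length at least $m$, for some $i\ne i'$.
\end{lemma}

\begin{proof}
For $m=1$, take one model progression. Suppose that $W$ works for $m$. By relabelling the indices $j$, form $R=tk^2$ copies $W_1,\dots,W_R$ of $W$ with disjoint supports. We show that the set $U$ of Lemma~\ref{lem:product}, with $c=1$, works for $2m$.

Take an admissible graph on $U$, and let $Z$ be as in that lemma. For each $\rho$, fixing all summands but the $\rho$-th gives an admissible graph on $W_\rho$, which does not depend on the fixed values. It has an edge $\{w_\rho^0,w_\rho^1\}$ whose ends differ by a sum of length at least $m$. The same pair $(i,i')$ occurs for $t$ values of $\rho$, say for $\rho\in[t]$.

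Fix the summands with $\rho>t$, and for $\rho\le t$ let the $\rho$-th summand be $\theta_{n_\rho}w_\rho^0$ or $\theta_{n_\rho}w_\rho^1$. We obtain $2^t$ distinct points, and any two which differ in just one summand are adjacent. These points do not induce $Q_t$, so there is also an edge between two points which differ in at least two summands. As the supports are disjoint, their difference is an $(i,i')$-sum of length at least $2m$.
\end{proof}

\subsection{Finding a scale at which the graph is dense}

\begin{lemma}\label{lem:dense}
Let $0\le u\le w$ be integers and let $\delta>0$. There is $\eps>0$ such that the following holds for every $N_1$ and all sufficiently large $N$. Let $G$ be a graph on a $\delta$-dense subset $A$ of a $(u,Dw;N)$-box $X$, with no induced $Q_t$ and no independent $P$-progression. Then there are $s\in[D]$ and an $(su,sw;N')$-box $Y$ with $N'\ge N_1$, such that $a$ and $a+h$ are adjacent for at least $\eps|X||Y|$ pairs $(a,h)\in X\times Y$.
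\end{lemma}

\begin{proof}
\textbf{The constants.} Put $b=w-u+1$. Choose $m$ so that Theorem~\ref{thm:PPW} holds for this $b$, all $s\le D$ and all exponents at least $m$. Let $W$ be given by Lemma~\ref{lem:long}, with support in $[T]$. Let $\Lambda_T\cong\Z^{TkD}$ be generated by the $e_{j,i,r}$ with $j\le T$. By Theorem~\ref{thm:BL}, there is $L$ such that every $(\delta/2)$-dense subset of $B=[L]^{TkD}\subseteq\Lambda_T$ contains a set $z_0+\theta_nW$.

Let $\eta=1/(4DL^D)$. By \eqref{eq:rec}, there is $L_0$ such that each $y\in\Z[x]_{u,w}$ has a multiplier $\nu(y)\in[L_0]$ for which all coefficients of all the polynomials $\alpha_{i,r}(\nu(y)y)^r$ are within $\eta$ of integers.

Let $M$ be large in terms of these constants and $N_1$, and let $N$ be large in terms of $M$. Implied constants below do not depend on $N_1$, $M$, $N$ or $G$.

\medskip
\textbf{Random copies of the model.} Choose $y_1,\dots,y_T\in\Z[x]_{u,w}$ at random, with their $bT$ coefficients independent and uniform in $\{M+1,\dots,2M\}$. Put $\nu_j=\nu(y_j)$, and define a homomorphism
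\[
\phi:\Lambda_T\to\Z[x]_{u,Dw},\qquad \phi(e_{j,i,r})=\rd{\alpha_{i,r}(\nu_jy_j)^r}.
\]
For $n\le L$, each coefficient of $\phi(\pi_{j,i}(n))-p_i(n\nu_jy_j)$ has absolute value at most $DL^D\eta=1/4$. Hence
\begin{equation}\label{eq:phi}
\phi(\pi_{j,i}(n))=\rd{p_i(n\nu_jy_j)}\qquad\text{for }n\le L.
\end{equation}
For fixed $j$ and $n$ these $k$ values are distinct. Indeed, if $i\ne i'$ and $M$ is large, the leading coefficient of $(p_i-p_{i'})(n\nu_jy_j)$ exceeds $1$ in absolute value.

Now choose $a\in X$ uniformly and independently, and let $S=\{z\in B:a+\phi(z)\in A\}$. Since $N$ is large in terms of $M$, the expectation of $|S|/|B|$ is at least $3\delta/4$. So $S$ is $(\delta/2)$-dense in $B$ with probability at least $\delta/4$.

Join two distinct points of $S$ when their images under $z\mapsto a+\phi(z)$ are equal or adjacent in $G$. We claim that this graph is admissible. Two points with the same image have the same closed neighbourhood, and no two vertices of $Q_t$ do. So an induced $Q_t$ in $S$ would map injectively onto an induced $Q_t$ in $G$. Next, a model progression inside $S\subseteq B$ has $j\le T$ and $n\le L$, as one sees from the coordinates $e_{j,i,1}$. By \eqref{eq:phi} its image is a $P$-progression in $A$, and so it spans an edge. This proves the claim.

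Whenever $S$ is $(\delta/2)$-dense, it contains some $z_0+\theta_nW$. It therefore has an edge $\{z,z'\}$ such that $z'-z$ has the form \eqref{eq:sum}, with $J\subseteq[T]$ and $|J|\ge m$. Again $n_j\le L$, because $z,z'\in B$.

There are $O(1)$ possibilities for $z$, $i$, $i'$, $J$, the signs $\omega_j$ and the products $\lambda_j=n_j\nu_j\le LL_0$. Fix one that occurs with probability at least $c_0$, where $c_0>0$ is a constant. Using these fixed values, define the random variables
\[
d_j=\lambda_jy_j,\qquad h^*=\sum_{j\in J}\omega_j\big(\rd{p_i(d_j)}-\rd{p_{i'}(d_j)}\big).
\]
When the fixed possibility occurs, \eqref{eq:phi} shows that $a+\phi(z)$ and $a+\phi(z)+h^*$ are equal or adjacent vertices of $G$. For $h\in\Z[x]$, let
\[
\psi(h)=\frac1{|X|}\,\big|\{a'\in A: a'+h\text{ is equal or adjacent to }a'\}\big|.
\]
For fixed $y_1,\dots,y_T$, the map $a\mapsto a+\phi(z)$ is injective. It follows that
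\begin{equation}\label{eq:psi}
\mathbb E\,\psi(h^*)\ge c_0.
\end{equation}

\medskip
\textbf{The distribution of $h^*$.} Let $q=p_i-p_{i'}$ and $s=\deg q\in[D]$. Identify $d_j$ with its vector of $b$ coefficients, and put
\[
\sigma_\beta=\sum_{j\in J}\omega_jd_j^\beta\quad(1\le|\beta|\le s),\qquad K=\sum_{1\le|\beta|\le s}|\beta|,\qquad K'=\sum_{1\le|\beta|<s}|\beta|.
\]
Note that $\sigma_\beta=O(M^{|\beta|})$. Each $d_j$ lies in $[R]^b$ with $R=2LL_0M$, and the tuple $(d_j)_{j\in J}$ takes any given value with probability at most $M^{-b|J|}$. By orthogonality, the number of tuples giving a prescribed vector $\sigma$ is at most the integral in Theorem~\ref{thm:PPW} with exponent $|J|$. So $\sigma$ takes any given value with probability $O(M^{-K})$.

By the multinomial theorem,
\[
\sum_{j\in J}\omega_jq(d_j)=\sum_{1\le|\beta|\le s}\sigma_\beta\mu_\beta ,
\]
where each $\mu_\beta$ is a fixed real multiple of a power of $x$. For $|\beta|=s$ the multiple is non-zero, and the exponents which occur are exactly the integers in $[su,sw]$. Put
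\[
\tau=(\sigma_\beta)_{1\le|\beta|<s},\qquad g=\Big\lfloor\sum_{|\beta|=s}\sigma_\beta\mu_\beta\Big\rceil .
\]
Then $\tau$ has $O(M^{K'})$ possible values. Also $g$ lies in a fixed $(su,sw;N')$-box $Y_0$ with $M^s\le N'=O(M^s)$. Finally,
\[
h^*=f(\tau)+\kappa+g,\qquad\text{where }f(\tau)=\Big\lfloor\sum_{1\le|\beta|<s}\sigma_\beta\mu_\beta\Big\rceil
\]
and the rounding error $\kappa\in\Z[x]_{u,Dw}$ has coefficients of absolute value at most $T+1$. Thus $\kappa$ has $O(1)$ possible values.

For each exponent in $[su,sw]$, single out one $\beta$ with $|\beta|=s$ which gives that exponent. Once $g$ and the other $\sigma_\beta$ with $|\beta|=s$ are known, each singled-out $\sigma_\beta$ has $O(1)$ possible values. So a given pair $(\tau,g)$ arises from $O(M^{K-K'}/|Y_0|)$ vectors $\sigma$, and has probability $O(M^{-K'}/|Y_0|)$. Now \eqref{eq:psi} gives
\[
c_0\le O\Big(\frac{M^{-K'}}{|Y_0|}\Big)\sum_{\tau,\kappa}\sum_{g\in Y_0}\psi(f(\tau)+\kappa+g).
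\]
There are $O(M^{K'})$ pairs $(\tau,\kappa)$. Hence the average of $\psi$ over some box $Y=f(\tau)+\kappa+Y_0$ is at least $2\eps$, where $\eps>0$ does not depend on $N_1$, $M$, $N$ or $G$. For large $M$ we have $N'\ge N_1$, and the term $h=0$ contributes at most $1/|Y|\le\eps$ to this average. All other terms count adjacent pairs, so the lemma follows.
\end{proof}

\subsection{Sufficiency}\label{sec:suff}

\begin{proposition}\label{prop:main}
Let $H$ be a cograph with at most $\ell$ vertices, let $u\ge0$ be an integer and let $\delta>0$. If $N$ is large enough, every graph $G$ on a $\delta$-dense subset of a $(u,D^\ell u;N)$-box $X$ contains a homogeneous $P$-progression, or an induced copy of $H$, of $Q_t$, or of the complement of $Q_t$.
\end{proposition}

\begin{proof}
We use induction on $\ell$, for all $u$ and $\delta$ at once. A single vertex is trivial. After complementing $G$ and $H$ if necessary, $H$ is the complete join of cographs $H_1,H_2$ with at most $\ell-1$ vertices each. Suppose that $G$ has no homogeneous $P$-progression, no induced $Q_t$ and no induced complement of $Q_t$.

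Put $w=D^{\ell-1}u$, and take $\eps$ from Lemma~\ref{lem:dense}. For each $s\in[D]$ we have $sw=D^{\ell-1}(su)$. So we may choose a box $F_1^s\subseteq\Z[x]_{su,sw}$, with range $[su,sw]$, in whose translates the proposition holds for $H_1$ at density $\eps/4$. We then choose such a box $F_2^s$ for $H_2$ at density $\eps2^{-|F_1^s|-2}$. Let $N_1$ be large enough that Lemma~\ref{lem:pair} applies to $\eps,F_1^s,F_2^s$ for every $s$ and all sides at least $N_1$.

For large $N$, Lemma~\ref{lem:dense} gives $s$ and $Y$. The ranges of $X$ and $Y$ both contain $[su,sw]$, so Lemma~\ref{lem:pair} gives sets $S_1,S_2$ with all edges between them present. By the choice of the boxes, $G[S_i]$ contains an induced $H_i$. Hence $G$ contains an induced $H$.
\end{proof}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}, \textup{(iii)} and \textup{(iv)}]
Let $H\in\cH$ be a cograph, with $\ell$ vertices. Choose $t\ge2$ so that $Q_t$ and its complement each contain an induced member of $\cH$. Proposition~\ref{prop:main} with $u=0$ gives (iii), and (iii) implies (ii).

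For (iv), let $P$ be integral and apply the proposition with $u=1$ and $\delta=1$. We obtain a finite set $X\subseteq x\Z[x]$ such that every $\cH$-free graph on $X$ contains a homogeneous $P$-progression. The set $X$ is itself an integral pattern. So a polynomially rich set $A$ contains distinct integers $a_0+f(\xi)$, $f\in X$, for some $a_0\in\Z$ and $\xi\in\N$. Pull an $\cH$-free graph on $A$ back to $X$, and find a homogeneous progression $\{a+p_i(d):i\in[k]\}$ there. Its image
\[
\{a_0+a(\xi)+p_i(d(\xi)):i\in[k]\}
\]
is a homogeneous $P$-progression in $A$, since $d(\xi)\in\N$.
\end{proof}

\subsection{Necessity}

A path is an induced subgraph of a hypercube. Taking Cartesian products, we see that the cubical graphs are exactly the finite induced subgraphs of the grids $\Z^n$. In particular, they are triangle-free and closed under disjoint unions.

Call a family $(g_\iota)_{\iota\in I}$ in an abelian group \emph{$L$-independent} if $\sum c_\iota g_\iota\ne0$ for all integers $c_\iota$ with $0<\sum|c_\iota|\le L$. In its \emph{Cayley graph}, two elements are adjacent when their difference is some $\pm g_\iota$.

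\begin{lemma}\label{lem:cayley}
In the Cayley graph of an $L$-independent family, every induced subgraph with at most $L$ vertices is cubical.
\end{lemma}

\begin{proof}
We may assume that the subgraph is connected. Lift a spanning tree to the free abelian group on $I$, lifting a step $\pm g_\iota$ to the corresponding signed basis vector. Adjacent lifts project to adjacent vertices. Conversely, any two lifts are at $\ell^1$-distance at most $L-1$. So if the two vertices differ by $\pm g_\iota$, then $L$-independence forces their lifts to differ by the corresponding basis vector. Thus the subgraph is an induced subgraph of a grid.
\end{proof}

We need two such families. The first uses random real coefficients, an idea used by Ruzsa \cite{Ru} to construct Sidon sequences.

\begin{lemma}\label{lem:real}
For every $L$ there is a real polynomial $p$ with $p(0)=0$ such that $(\rd{p(d)})_{d\in\N}$ is $L$-independent.
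\end{lemma}

\begin{proof}
Let $p(x)=\sum_{r=2L+1}^{3L}\alpha_rx^r$, with the $\alpha_r$ independent and uniform in $[0,C]$. Consider positive integers $d_1<\dots<d_n=d$ and non-zero integers $c_1,\dots,c_n$ with $\sum|c_j|\le L$. The polynomial $f(x)=x^{2L+1}\prod_{j<n}(x-d_j)$ satisfies $|\sum_jc_jf(d_j)|\ge d^{2L+1}$. The absolute values of its coefficients sum to at most $d^{L-1}$. Hence $|\sum_jc_jd_j^r|\ge d^{L+2}$ for some $r\in[2L+1,3L]$.

If $\sum c_j\rd{p(d_j)}=0$, then $|\sum c_jp(d_j)|\le L/2$. Conditioning on all coefficients but $\alpha_r$ shows that this has probability at most $L/(Cd^{L+2})$. There are at most $(2d+1)^L$ relations with largest index $d$. So the probability that some relation holds is at most $C^{-1}L3^L\sum_{d\ge1}d^{-2}$, which is less than $1$ for large $C$.
\end{proof}

The second uses the Wronskian argument of Newman and Slater \cite{NS}.

\begin{lemma}\label{lem:formal}
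Let $p(x)=(x(x+1))^{E}$ with $E=L^2$. The family $(p(d))$, indexed by the non-zero $d\in x\Z[x]$, is $L$-independent.
\end{lemma}

\begin{proof}
First, the polynomials $d(d+1)$ are pairwise non-proportional. Indeed, $d(d+1)=c\,d'(d'+1)$ gives $(2d+1)^2-c(2d'+1)^2=1-c$. If $c\ne1$, factorising the left side over $\mathbb C$ shows that $d$ is constant, which is impossible. If $c=1$, then $2d+1=\pm(2d'+1)$, and setting $x=0$ gives $d=d'$.

It now suffices to rule out a minimal linear dependence among $f_1^E,\dots,f_r^E$, where $r\le L$ and the $f_j\in\mathbb C[x]$ are non-zero and pairwise non-proportional. Here $r\ge3$. After dividing by a common factor, we may assume that the $f_j$ have no common zero. Let $\Delta\ge1$ be their largest degree, and let $\Sigma\le r\Delta$ be the sum of their degrees.

By minimality, the Wronskian of any $r-1$ of the powers is non-zero, and all these Wronskians are proportional. At a given point, omit an $f_j$ which does not vanish there. This shows that the Wronskian is divisible by $\prod_jf_j^{E-r+2}$. Omitting instead an $f_j$ of degree $\Delta$ shows that it has degree at most $E(\Sigma-\Delta)$. Hence $E\Delta\le(r-2)\Sigma$, and so $E\le r(r-2)<L^2$, a contradiction.
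\end{proof}

\begin{proof}[Proof that each of \textup{(ii)}, \textup{(iii)} and \textup{(iv)} implies \textup{(i)}]
Suppose that (i) fails. Since (iii) implies (ii), it is enough to show that (ii) and (iv) fail. If $\cH$ contains no cograph, then $G_2$ and the pattern $(0,x,2x)$ refute both. Otherwise, by complementation, we may assume that $\cH$ contains no cubical graph. Let $L\ge3$ be at least the order of every member of $\cH$.

Take $p$ from Lemma~\ref{lem:real}. By Lemma~\ref{lem:cayley}, the Cayley graph of $(\rd{p(d)})_{d\in\N}$ on $\Z$ is $\cH$-free and triangle-free. Every $(0,p,2p)$-progression spans an edge, so none is homogeneous. Thus (ii) fails.

Now take $p$ from Lemma~\ref{lem:formal}, and let $\Gamma$ be the Cayley graph of that family on $x\Z[x]$. Let $X_1\subseteq X_2\subseteq\cdots$ be finite non-empty sets with union $x\Z[x]$. Choose $\xi_n\in\N$ so that evaluation at $\xi_n$ is injective on
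\[
X_n\cup(X_n-X_n)\cup\{p(f):f\in X_n-X_n\}.
\]
Place translates $A_n$ of the sets $\{f(\xi_n):f\in X_n\}$ from left to right in $\Z$. Make the gap before $A_n$ exceed both the diameter of $A_n$ and that of $A_1\cup\dots\cup A_{n-1}$. Then $A=\bigcup_nA_n$ is polynomially rich, and each three-term arithmetic progression in $A$ lies in a single $A_n$. Put a copy of $\Gamma[X_n]$ on each $A_n$, and no other edges. By Lemma~\ref{lem:cayley}, this graph is $\cH$-free and triangle-free.

Suppose that $a,a+d,a+p(d),a+2p(d)\in A$, with $d\in\N$. As $0<d<p(d)$, all four lie in one $A_n$. Let the first three correspond to $f,f',f''\in X_n$. Then $f''-f$ and $p(f'-f)$ agree at $\xi_n$, and so they are equal. Hence $a$ is adjacent to $a+p(d)$. No $(0,x,p,2p)$-progression is therefore homogeneous, and (iv) fails.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:single}]
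Both $C_4$ and its complement are cubical cographs. So $\{H\}$ satisfies (i) whenever $H$ is an induced subgraph of one of them.

Conversely, suppose that $H$ has the stated property. The graph $G_2$ shows that $H$ is a cograph. Next, join two distinct integers when their distance is a fourth power. This graph is triangle-free, by Fermat's theorem on $a^4+b^4=c^4$. So it has no homogeneous $(0,x^4,2x^4)$-progression, and neither does its complement. Both graphs must contain an induced $H$, so $H$ has no triangle and no independent set of size three. If $H$ has more than one vertex, then $H$ or its complement is a complete join of two non-empty parts. Each part must be independent and have at most two vertices, so this join is an induced subgraph of $C_4$.
\end{proof}

\end{document}
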